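\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\kk}{\Bbbk}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}

\begin{document}
\allowdisplaybreaks

\title[B\"acklund transformations for all parameter values]{Classification of the B\"acklund transformations of a higher-order $A_4^{(1)}$-surface type $q$-Painlev\'e equation for all parameter values}
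\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakazono showed that his $2N$th-order generalization of an $A_4^{(1)}$-surface type $q$-Painlev\'e equation has an extended affine Weyl group symmetry of type $(A_{2N}\rtimes A_1)^{(1)}\times A_1^{(1)}$. We prove that for $N\geq2$ this group gives, up to rescaling, every birational B\"acklund transformation. The parameters are arbitrary: they may be resonant, and the shift may be a root of unity. The coefficients of the transformation may depend on time in any way. Consequently, we decide exactly when two such systems are birationally equivalent, and we show that no extended affine Weyl group enlarges the symmetry.
\end{abstract}

\maketitle

\section{Introduction}
Let $N$ be a positive integer and put $n=2N+1$. This paper concerns Nakazono's system \cite{N1}
\begin{equation}\label{eq:sys}
 \frac{a_i^{n}(\overline{F}_iF_i-1)}{a_i^{n}-c^{2(-1)^i}F_i}
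 =\begin{cases}
 \dfrac{\overline{F}_{i+1}F_{i+1}-1}{1-a_{i+1}^{n}c^{2(-1)^i}\overline{F}_{i+1}}&(1\leq i<2N),\\[1.2em]
 \dfrac{bc\prod_{k=1}^{2N}a_k^k}{\prod_{k=1}^N F_{2k-1}}&(i=2N).
 \end{cases}
\end{equation}
One time step sends $(b,c)$ to $(pb,c^{-1})$ and fixes $p,a_1,\dots,a_{2N}$. The case $N=1$ is a $q$-Painlev\'e V equation. The largest known symmetry of \eqref{eq:sys} is the following.

\begin{theorem}[Nakazono \cite{N2}]\label{thm:N}
The time evolution of \eqref{eq:sys} is the element $\pi^{-n}$ in a birational representation of the extended affine Weyl group
\[
 \tW=\Big(\big(\langle s_0,\dots,s_{2N}\rangle\rtimes\langle w_0,w_1\rangle\big)\times\langle\mu_0,\mu_1\rangle\Big)\rtimes\langle\pi w_1\rangle,
 \qquad w_0=\pi^2w_1,
\]
of type $(A_{2N}\rtimes A_1)^{(1)}\times A_1^{(1)}$.
\end{theorem}

Theorem \ref{thm:N} enlarged the group found in \cite{N1}. It leaves open whether the group can be enlarged again, and whether special parameter values admit further transformations. We answer both questions.

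We first remove some redundancy from the parameters. Choose $\rho_1\neq0$, put $\rho_{i+1}=\rho_i/a_i^n$, and set
\begin{equation}\label{eq:norm}
\begin{gathered}
 q=p^{-2},\qquad e_i=\rho_i^2,\qquad \theta=pc^{2-4N},\\
 t=(-1)^Nc^{1-2N}b\rho_n\prod_{k=1}^{2N}a_k^k\prod_{i=1}^n\rho_i,\qquad
 y_j=-c^{2(-1)^j}\rho_j\rho_{j+1}F_j.
\end{gathered}
\end{equation}
(This $q$ is not the one in \cite{N2}.) Then $\tW$ acts on
\[
 \al=(q,e_1,\dots,e_n,\theta,t),\qquad y=(y_1,\dots,y_{2N})
\]
by the formulas of Lemma \ref{lem:gen}. The action commutes with the \emph{scalings}
\[
 [\nu]:\ (e_i,t,y_j)\mapsto(\nu e_i,\nu^{N+1}t,\nu y_j),
\]
which reflect the choice of $\rho_1$. Given a field $\kk$ and a value $\al\in(\kk^*)^{n+3}$, each $w\in\tW$ defines a new value $\al w$ and a birational map $w_\al$ of the $y$-space.

Let $T,T'\in\tW$. A \emph{B\"acklund transformation} from $(T,\al)$ to $(T',\al')$ is a sequence $\varphi_0,\varphi_1,\dots$ of birational maps of the $y$-space over $\kk$, of bounded degree, such that
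\begin{equation}\label{eq:BT}
 \varphi_l\circ(T^l)_\al=(T'^l)_{\al'}\circ\varphi_0\qquad(l\geq0).
\end{equation}
This covers every birational change of the dependent variables whose coefficients are functions of time. The bound on the degree cannot be dropped, since without it \eqref{eq:BT} could be solved for any $\varphi_0$. Put
\[
 W^0=\langle s_0,\dots,s_{2N}\rangle\times\langle\mu_0,\mu_1\rangle,\qquad W^+=\langle W^0,\pi\rangle.
\]

\begin{theorem}\label{thm:main}
Let $N\geq2$, let $\kk$ have characteristic zero, and let $\al,\al'\in(\kk^*)^{n+3}$ and $T,T'\in\tW$. Assume one of the following.
\begin{itemize}
\item[(i)] $T\in W^+\setminus W^0$. This holds for the time evolution of \eqref{eq:sys}.
\item[(ii)] $T$ has infinite order, and the entries of $\al$ are algebraically independent over $\bbQ$.
\end{itemize}
Then for every B\"acklund transformation from $(T,\al)$ to $(T',\al')$ there are $w\in\tW$ and $\nu\in\kk^*$ such that
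\begin{equation}\label{eq:standard}
 \al'=\al w[\nu],\qquad \varphi_0=\nu\,w_\al .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:equiv}
Let $N\geq2$. Two systems \eqref{eq:sys}, with arbitrary nonzero complex parameters and initial times, are related by a B\"acklund transformation if and only if the following holds. We have $q'=q$, and there are $\nu\in\bbC^*$ and a permutation $\varsigma$ such that, modulo $q^\bbZ$,
\[
 e_i'\equiv\nu e_{\varsigma(i)}\quad(1\leq i\leq n),\qquad
 (\theta',t')\equiv(\theta,\nu^{N+1}t)\ \text{ or }\ (1/\theta,\nu^{N+1}t/\theta).
\]
\end{corollary}

\begin{corollary}\label{cor:max}
Let $N\geq2$, take $\rho_1=1$, and let $\mathcal K$ be any extension of the rational function field $\bbC(a_1,\dots,a_{2N},b,c,p)$. Let $G$ be a group of automorphisms of $\mathcal K(F_1,\dots,F_{2N})$ that preserves $\mathcal K$ and contains an extension of the time evolution of \eqref{eq:sys}. Suppose that $G$ has an abelian subgroup of finite index, as every extended affine Weyl group does. Then each element of $G$ acts on $(\al,y)$ as an element of $\tW$ followed by a scaling.
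\end{corollary}

The three statements are proved in \S\ref{sec:proof}.

\begin{remark}
The hypothesis $N\geq2$ is needed. For $N=1$ the symmetry extends to the larger group $\tW(A_4^{(1)})$; see \cite{Sakai} and \cite[Remark 3.5]{N2}.
\end{remark}

\subsection{Background}
\subsubsection*{\bf Second-order equations}
Sakai's surfaces \cite{Sakai} describe the symmetries of second-order discrete Painlev\'e equations, and they are the usual tool for deciding equivalence. Even there, special parameter values need separate attention \cite{DFS}. A comparable geometric theory is not yet available in higher order \cite{STC}.

\subsubsection*{\bf Higher-order equations}
Symmetries have been constructed from factorized matrices \cite{KNY,OR}, from cluster mutations \cite{OS,MOT,MST}, from noncommutative surfaces \cite{Rains} and from consistency around the cube \cite{N1,N2}. Such constructions bound the symmetry from below. For autonomous dimer systems, George and Inchiostro \cite{GI} determined the group generated by local moves of the graph, and George and Ramassamy \cite{GR} added geometric $R$-matrices. Theorem \ref{thm:main} does not assume that the transformation respects a cluster structure, a symplectic form or a Lax pair.

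\subsubsection*{\bf Method}
We reduce the transformation modulo primes, so that $q$ becomes a root of unity. The trace of a product of shifted Lax matrices then gives integrals, as in the work of Joshi and Roffelsen on $q$-Painlev\'e I \cite{JR}. We classify the reduced transformations by a Torelli argument. A degree estimate that is uniform in the prime and the parameters brings the result back to characteristic zero.

Several devices are borrowed. Reduction modulo primes combined with a Brauer class follows the study of the Weyl algebra in \cite{BK}. Bounding endomorphisms through $2$-torsion is as in \cite{Zarhin}, and detecting algebraic dependence by Milnor symbols is as in \cite{BT}. The last degree count in \S\ref{sec:degree} is in the spirit of \cite{Halburd}.

\subsection{Notation and Terminology}
\begin{itemize}
\item We put $\vartheta=1/(q\theta)$, and define $e_i$ for all $i\in\bbZ$ by $e_{i+n}=e_i/q$.
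\item Group elements are substitutions. Thus on points, $ww'$ means first $w$ and then $w'$.
\item The degree of a birational map is its degree as a transformation of $\bbP^{2N}$.
\item A triple $(\al,\al',\varphi_0)$ of the form \eqref{eq:standard} is called \emph{standard}.
\item The value $\al$ is \emph{nonresonant} if none of $\theta$ and $e_i/e_j$ $(1\leq i<j\leq n)$ lies in $q^\bbZ$.
\end{itemize}

\subsection{Outline of the paper}
Section \ref{sec:transf} gives closed formulas for the generators, a Lax matrix and the degree estimate. Section \ref{sec:charp} solves the problem in positive characteristic, and \S\ref{sec:proof} deduces the main results. Section \ref{sec:concl} lists what remains open. Appendix \ref{app} proves a rigidity lemma for the spectral curves.

\section{Transformations $s_i$, $\pi$, $w_1$ and $\mu$}\label{sec:transf}

\subsection{The generators}
Write $\mu=\mu_1$. By \cite[\S3]{N2}, the $s_i$ $(i\in\bbZ/n\bbZ)$ satisfy the Coxeter relations of type $A_{2N}^{(1)}$, and
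\begin{gather*}
 \pi s_i=s_{i+1}\pi,\qquad w_1s_i=s_{n-i}w_1,\qquad w_1\pi=\pi^{-1}w_1,\\
 w_1^2=\mu^2=1,\qquad \mu_0=\pi\mu\pi^{-1}.
\end{gather*}
Moreover, $\mu$ commutes with $s_i$, $w_1$ and $\pi^2$. Hence every element of $\tW$ has the form $v\pi^j$ or $v\pi^jw_1$ with $v\in W^0$, and $\pi^{2n}$ is central in $W^+$.

Choose $u_1,\dots,u_n$ with $u_ju_{j+1}=y_j$, and put
\begin{gather*}
 u_*=\frac{t}{u_1\cdots u_n},\qquad
 \xi_j=\begin{cases}e_j/u_j&(j\leq n\text{ odd}),\\ u_j&(j\leq n\text{ even}),\\ u_*&(j=n+1),\end{cases}\qquad
 \Sigma_j=\theta\sum_{i\leq j}\xi_i+\sum_{i>j}\xi_i .
\end{gather*}
The ratio $\xi_{j+1}/\xi_j$ $(j\leq 2N)$ is $y_j/e_j$ for odd $j$ and $e_{j+1}/y_j$ for even $j$. Also $\xi_{n+1}/\xi_1=t/(e_1y_2y_4\cdots y_{2N})$. Define $y_n$ by
\begin{equation}\label{eq:yn}
 y_1y_3\cdots y_n=t+\theta e_1y_2y_4\cdots y_{2N}.
\end{equation}
Equivalently, $y_n=u_nu_{n+1}$ with $u_{n+1}=u_*+\theta e_1/u_1$.

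\begin{lemma}\label{lem:gen}
The generators act on the entries of $\al$ and $y$ as follows, where $1\leq i\leq2N$ and unlisted entries are fixed:
\begin{align*}
 s_i&:\ e_i\leftrightarrow e_{i+1},\quad y_{i\mp1}\mapsto y_{i\mp1}\Big(\frac{y_i+e_{i+1}}{y_i+e_i}\Big)^{\pm1};\\
 \pi&:\ e_k\mapsto e_{k+1},\quad(\theta,t)\mapsto(\vartheta,\vartheta t),\quad y_j\mapsto y_{j+1};\\
 w_1&:\ q\mapsto 1/q,\quad e_k\mapsto e_{n+1-k},\quad(\theta,t)\mapsto(1/\theta,t/\theta),\quad y_j\mapsto y_{n-j};\\
 \mu&:\ (\theta,t)\mapsto(1/\theta,t/\theta),\quad y_j\mapsto y_j\big(\Sigma_{j+1}/\Sigma_{j-1}\big)^{(-1)^j}.
\end{align*}
\end{lemma}
\begin{proof}
Put $\rho_{k+n}=p\rho_k$. Extend the action of \cite{N2} by letting $s_i$, $\pi$, $w_1$ and $\mu$ swap, shift, reverse and fix the $\rho_k$, in the way stated for the $e_k$. This respects the relations and the action on the $a_k$. The quantity $b\rho_n\prod a_k^k$ is fixed by $s_i,\pi,\mu$ and is divided by $p$ under $w_1$. The first three lines now follow on substituting \eqref{eq:norm} into \cite[\S3.1]{N2}, where $F_j$ is written $f_j$.

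For $\mu$ we have $c\mapsto\epsilon/c$ with $\epsilon^{2N-1}=p$, which gives the action on $\al$. The functions $y_j'=\mu(y_j)$ are determined by \cite[Lemma 2.2]{N2}. In our variables its three relations read, for odd $j$,
\begin{gather*}
 (\xi_1+\xi_2)\frac{y_1-\theta y_1'}{y_1-y_1'}+\sum_{i>2}\xi_i=0,\qquad
 \frac{1-y_j'/y_j}{y_{j+2}/y_{j+2}'-1}=\frac{\xi_j+\xi_{j+1}}{\xi_{j+2}+\xi_{j+3}},\\
 (y_j'+e_j)(y_{j+1}'+e_{j+2})=(y_j+e_j)(y_{j+1}+e_{j+2}).
\end{gather*}
The stated formula satisfies the first two because $\Sigma_{j-1}-\Sigma_j=(1-\theta)\xi_j$. It satisfies the third because it multiplies $y_j+e_j$ by $\Sigma_j/\Sigma_{j+1}$ and $y_{j+1}+e_{j+2}$ by $\Sigma_{j+1}/\Sigma_j$.
\end{proof}

These formulas define birational maps over every field and at every $\al$. For $\mu$, note that all the $\Sigma_j/\xi_1$ involve the same distinct monomials in $y$, with nonzero coefficients. So $\mu_\al$ preserves leading exponents and is dominant, and the identity $\mu^2=1$ specializes. The other relations specialize as well, so $w_\al$ is well defined.

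Let $T_i\in W^+$ $(1\leq i\leq n)$ be the element that moves $e_i$ to the first place by the $s_k$, applies $\pi$, and moves $e_i/q$ back to the $i$th place. Then
\begin{equation}\label{eq:shifts}
 T_i\mu:(e_i,\theta,t)\mapsto(e_i/q,\,q\theta,\,t),\qquad
 \mu T_i:(e_i,\theta,t)\mapsto(e_i/q,\,\theta/q,\,t/q).
\end{equation}
Together with $[q]$, these elements multiply $e_1,\dots,e_n,\theta,t$ by arbitrary independent powers of $q$. Indeed, keeping all $e_i$ fixed, they shift $(\theta,t)$ with exponents $(2,1)$ and $(n,N+1)$, and these two vectors generate $\bbZ^2$.

\subsection{A Lax matrix}
We use factors of the kind introduced in \cite{KNY}. Put
\[
 M(u,e)=\begin{pmatrix}u&1\\z&e/u\end{pmatrix},\qquad
 M_j=M(u_j,e_j)\ \ (j\leq n),\qquad M_{n+1}=M(u_*,0),
\]
and $\Lambda=\diag(1,\theta)$. Then
\begin{equation}\label{eq:A}
 A(z)=\Lambda M_1\cdots M_{n+1}=\begin{pmatrix}\mathsf a&\mathsf b\\ \theta z\mathsf c&\theta\mathsf d\end{pmatrix},
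 \qquad \mathsf{ad}-z\mathsf{bc}=z\prod_{i=1}^n(z-e_i).
\end{equation}
Here $\mathsf a,\mathsf d$ are monic of degree $N+1$, $\mathsf a(0)=t$, and $\deg\mathsf b,\deg\mathsf c\leq N$. Let $X_\al$ be the variety of all matrices of this shape with $\mathsf a,\mathsf b$ coprime, modulo conjugation by diagonal matrices independent of $z$. We write $\sim$ for this conjugacy. Since $(\mathsf a,\mathsf b)$ determines $(\mathsf c,\mathsf d)$, the variety $X_\al$ is open in $\mathbb A^N\times\bbP^N$.

\begin{lemma}\label{lem:lax}
For every $\al$, the map $y\mapsto A$ is birational onto $X_\al$. Moreover:
\begin{itemize}
\item[(1)] $s_i(A)\sim A$ for $1\leq i\leq 2N$;
\item[(2)] $\pi(A)\sim\vartheta\,G(z)^{-1}A(z)G(qz)$ with $G=\Lambda M_1$;
\item[(3)] $\mu(A)\sim\theta^{-1}G^{-1}AG$ for some $G$ independent of $z$.
\end{itemize}
\end{lemma}
\begin{proof}
The freedom in the choice of the $u_j$ is exactly diagonal conjugation. At any constant value of $z$, the $(1,2)$ entry of $M_1\cdots M_j$ contains the monomial $u_1\cdots u_{j-1}$, so it is nonzero. In particular $\mathsf a,\mathsf b$ are coprime, as a common root would be a root of $\det A$. At $z=e$ the matrix $M(u,e)$ kills $(-1,u)^{\mathsf T}$. So the factors can be recovered rationally from $A$, one at a time from the right. Birationality follows because $\dim X_\al=2N$.

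Statement (1) is the identity
\[
 M(u,e)M(u',e')=M(\lambda u,e')M(u'/\lambda,e),\qquad \lambda=\frac{uu'+e'}{uu'+e}.
\]
For (2), write $\Lambda M_1(qz)=M(\vartheta u_1,e_{n+1})\diag(q\theta,1)$ and apply this identity to $M(u_*,0)M(\vartheta u_1,e_{n+1})$. The first factor becomes $M(u_{n+1},e_{n+1})$.

For (3), put $\gamma_j=(1-\theta)/\Sigma_j$. Let $G_j=\left(\begin{smallmatrix}1&\gamma_j\\0&1\end{smallmatrix}\right)$ for even $j$ and $G_j=\left(\begin{smallmatrix}1&0\\ \gamma_jz&1\end{smallmatrix}\right)$ for odd $j$. Then $G_{n+1}^{-1}\Lambda G_0=\Lambda$. The matrix $G_{j-1}^{-1}M_jG_j$ is $M_j$ with its off-diagonal entries $1,z$ replaced by $\lambda_j,z/\lambda_j$, where $\lambda_j=(\Sigma_{j-1}/\Sigma_j)^{(-1)^j}$. Remove the $\lambda_j$ by inserting diagonal matrices between the factors. This multiplies $y_j$ by $\lambda_{j+1}/\lambda_j$ and turns $\Lambda$ into $\diag(\theta,1)$. So $G=G_{n+1}$ works.
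\end{proof}

\subsection{Elements of bounded degree}\label{sec:degree}

\begin{proposition}\label{prop:finite}
Let $N\geq2$. For each $d$ there is a finite set $W_d\subset\tW$ such that the following hold for every field and every $\al$.
\begin{itemize}
\item[(1)] If $\deg w_\al\leq d$, then $w_\al=w'_\al$ and $\al w=\al w'$ for some $w'\in W_d$. If in addition $\al$ is nonresonant, then $w\in W_d$.
\item[(2)] If $T\in W^+\setminus W^0$, then $\deg(T^l)_\al\to\infty$ as $l\to\infty$.
\end{itemize}
\end{proposition}
\begin{proof}
We may take the field algebraically closed. Here ``bounded'' means bounded in terms of $N$ and $d$. The generators and their inverses have bounded degree. For $\omega\in\mathbb R^{2N}$, give $y_j$ the weight $\omega_j$. Write $f\approx g$ if $f$ and $g$ have the same part of highest weight.

\emph{Step 1: the power of $\pi$.}
To a birational map associate the piecewise linear map that sends $\omega$ to the weights of its components. Maps of bounded degree yield only finitely many such maps. For $s_1,\dots,s_{2N}$ and $\mu$ we get the identity. For $\pi$ we get a map $\tau$ which, in terms of the weights $U_j$ of the $u_j$, is the shift along the recurrence
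\[
 U_{l+n}=\max(-U_l,\ -U_l-U_{l+1}-\dots-U_{l+n-1}).
\]
The linear pieces of $\tau$ lie in $GL_{2N}(\bbZ)$. So $\tau$ preserves the dense set of $\omega$ with $\bbQ$-independent entries, where all leading parts are monomials. Therefore $v\pi^j$, with $v\in W^0$, gives $\tau^j$.

Let $k\geq1$ and $B\geq k+3$, and write $0^m$ for $m$ zeros. The initial values $(B,0^{n-4},-1,-k,k+1)$ are followed in the recurrence by
\begin{gather*}
 (-B,B,0^{n-5},1,k,-k-1),\qquad (B,-B,0^{n-4},1,k+1),\\
 -k-2,\qquad (B,0^{n-4},-1,-k-1,k+2).
\end{gather*}
Thus $\tau^{3n+1}$ replaces $k$ by $k+1$. As $B$ is arbitrary, $\tau$ has infinite order. This proves (2), and it bounds $j$ in (1).

It remains to treat $w=xm$, where $x$ is a word in the $s_i$ and $m$ is a word in $\mu_0,\mu_1$. Call a letter \emph{idle} if the parameters reached when it is applied satisfy $e_i=e_{i+1}$ (for $s_i$), $\theta=1$ (for $\mu_1$) or $\vartheta=1$ (for $\mu_0$). An idle letter changes neither the parameters nor $y$, so it can be deleted. There are no idle letters if $\al$ is nonresonant. It therefore suffices to bound the lengths of $x$ and $m$ when both are reduced words without idle letters.

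Below we choose $\omega$ so that $y_2y_4\cdots y_{2N}$ has negative weight. Then
\begin{equation}\label{eq:regime}
 y_1y_3\cdots y_n\approx t,\qquad \pi(\xi_j)\approx e_{j+1}/\xi_{j+1}\ \ (j\leq n),\qquad \pi(\xi_{n+1})\approx\vartheta e_1/\xi_1 .
\end{equation}
The elements $s_0=\pi s_{2N}\pi^{-1}$ and $\mu_0=\pi\mu\pi^{-1}$ act on $y_2,\dots,y_n$ by the shifted formulas of Lemma \ref{lem:gen}. Their action on the leading part of $y_1$ is read off from \eqref{eq:regime}, using $s_0(t)=t$ and $\mu_0(t)=\vartheta t$.

\emph{Step 2: the word $x$.}
Take $\omega_2=0$ and $\omega_1,\omega_3>0$, with the $\omega_j$ $(j\neq2)$ independent over $\bbQ$. The $\xi_j$ have distinct weights, except for $\xi_2$ and $\xi_3$, whose common weight lies strictly between those of $\xi_1$ and $\xi_4$. Hence each $\Sigma_j$ and each $\pi(\Sigma_j)$ has a single leading term. So $\mu_0$ and $\mu_1$ multiply the leading parts of the $y_j$ by constants.

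Every $s_i$ preserves all the weights and the leading part of $y_2$; here we use $N\geq2$. Only $s_2$ changes the leading part of $y_1$. View $x$ as an affine permutation of $\bbZ$, with $x(e_i)=e_{x(i)}$, and put $I=\bbZ_{\leq2}$. Induction on the length of $x$ gives
\[
 w(y_1)\approx\text{const}\cdot y_1\,
 \frac{\prod_{i'\in x(I)\setminus I}(y_2+e_{i'})}{\prod_{i\in I\setminus x(I)}(y_2+e_i)}.
\]
Each pair $i,i'$ occurring here is an inversion of $x^{-1}$, so some letter of $x$ exchanges $e_i$ and $e_{i'}$. That letter is not idle, so $e_i\neq e_{i'}$ and nothing cancels. Hence $|x(I)\setminus I|=|I\setminus x(I)|$ is bounded. The set $x(I)$ is stable under subtracting $n$, so finitely many sets $x(I)$ are possible. The stabilizer of $I$ is the finite group $\langle s_i:i\neq2\rangle$. So $x$ has bounded length, and we may assume $w=m$.

\emph{Step 3: the word $m$.}
Take $(U_1,\dots,U_n)=(1,1,0,-1,-1,0^{n-5})$. The heaviest of the $\xi_j$ are $\xi_2,\xi_5$, and the lightest are $\xi_1,\xi_4$. The monomials $\zeta=y_2y_4/(e_5y_3)$ and $\zeta'=y_1y_3/(e_4y_2)$ have weight zero. On leading parts, $\mu_1$ and $\mu_0$ multiply $(y_1,y_2,y_3,y_4)$ by
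\[
 (\chi^{-1},\chi,1,\theta\chi^{-1})\quad\text{and}\quad(\vartheta\chi'^{-1},1,\chi',\chi'^{-1}),\qquad
 \chi=\frac{1+\theta\zeta}{1+\zeta},\quad \chi'=\frac{\vartheta(1+\zeta')}{1+\vartheta\zeta'},
\]
respectively, and they fix the other $y_j$. They therefore induce
\begin{align*}
 \mu_1&:\ (\theta,\vartheta,\zeta,\zeta')\mapsto(1/\theta,\ \theta^2\vartheta,\ \theta\zeta,\ \zeta'/\chi^2),\\
 \mu_0&:\ (\theta,\vartheta,\zeta,\zeta')\mapsto(\vartheta^2\theta,\ 1/\vartheta,\ \zeta/\chi'^2,\ \vartheta\zeta').
\end{align*}
The plane map induced by $m$ has bounded degree.

Restrict $\zeta,\zeta'$ and their successive images to a general line of the initial plane. Let $(f)_0$ be the divisor of zeros of $f$, and put $\langle f,g\rangle=\deg\min\{2(f)_0,(g)_0\}$. Define
\begin{align*}
 \beta&=2\deg\zeta-\langle1+\zeta,1/\zeta'\rangle-\langle1+\theta\zeta,\zeta'\rangle,\\
 \beta'&=2\deg\zeta'-\langle1+\vartheta\zeta',1/\zeta\rangle-\langle1+\zeta',\zeta\rangle.
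\end{align*}
If $\theta\neq1$, the zeros of $1+\zeta$ and $1+\theta\zeta$ are disjoint. Counting cancellations shows that $\mu_1$ adds $\beta$ to $\deg\zeta'$ and changes the sign of $\beta$. It multiplies $\zeta'$ by $1+O(\zeta)$ at the zeros of $\zeta$, and $\vartheta\zeta'$ by $1+O(1/\zeta)$ at the poles. So it preserves both brackets in $\beta'$, and $(\beta,\beta')\mapsto(-\beta,\beta'+2\beta)$. The same holds for $\mu_0$, with the roles exchanged, if $\vartheta\neq1$.

Initially $\beta=\beta'=2$. So after $k$ alternating letters, none of them idle, $\deg\zeta+\deg\zeta'=2+2k^2$. This bounds the length of $m$.
\end{proof}

\section{The system in positive characteristic}\label{sec:charp}
In this section $N\geq2$, and $\kk$ is the algebraic closure of a finite field of characteristic greater than $2N+2$. The value $\al$ is arbitrary, and $r$ denotes the order of $q$.

\subsection{The spectral curve}
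Put $Z=-(-z)^r$, $E_i=-(-e_i)^r$, $\Theta=\theta^r$ and
\[
 \mathcal A(z)=A(z)A(qz)\cdots A(q^{r-1}z).
\]
Since $\mathcal A(qz)$ is conjugate to $\mathcal A(z)$, its trace and determinant are polynomials in $Z$. By \eqref{eq:A} they are
\[
 P=t^r+h_1Z+\dots+h_NZ^N+(1+\Theta)Z^{N+1},\qquad D=\Theta Z\prod_{i=1}^n(Z-E_i).
\]
Let $K=\kk(h_1,\dots,h_N)\subset\kk(y)$. Let $C$ be the smooth projective model over $K$ of the curve
\[
 Y^2-P(Z)Y+D(Z)=0,
\]
and let $J$ be its Jacobian. The curve has the rational points $0_+=(0,t^r)$, $0_-=(0,0)$ and $Q_i=(E_i,0)$. It also has rational points $\infty_+,\infty_-$ over $Z=\infty$, at which $Y/Z^{N+1}=1,\Theta$ respectively. These two coincide if $\Theta=1$.

\begin{lemma}\label{lem:curve}
The $h_j$ are algebraically independent, $C$ has genus $N$, and $\End_K(J)=\bbZ$. The group $J(K)$ is generated by the classes $\infty_\pm-Q_i$.
\end{lemma}
\begin{proof}
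Take an indeterminate $\lambda$, and an absolute value on $\overline{\kk(\lambda)}$ with $|\lambda|>1$. Put $\mathsf d=z^{N+1}$ and $\mathsf a=t+\lambda f+z^{N+1}$, where $f$ is a general element of the span of $z,\dots,z^N$. Then \eqref{eq:A} can be solved with $\mathsf b,\mathsf c$ of Gauss norm $|\lambda|^{1/2}$. For this point of $X_\al$, the polynomial $\lambda^{-r}P$ reduces to $\prod_jf(q^jz)$, which is a general element of the span of $Z,\dots,Z^N$. So the top homogeneous part of any relation among the $h_j$ vanishes. This proves independence.

The curve $\eta^2=D(Z)$ is irreducible, because $D$ has a simple zero at $0$. As $N\geq2$, the map
\[
 \big(Z:\dots:Z^N:t^r+(1+\Theta)Z^{N+1}-2\eta\big)
\]
takes it birationally onto a nondegenerate curve in $\bbP^N$. The roots of $P^2-4D$ form its generic hyperplane section. Their number is $2N+2$, or $2N+1$ if $\Theta=1$. Hence $C$ has genus $N$.

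We use two known facts. In odd characteristic, the general tangent of a non-reflexive curve has contact of order at least the characteristic \cite{HK}. For a reflexive curve, the Galois group of the generic hyperplane section is the full symmetric group \cite{BH,Rathmann}. Our curve has degree less than the characteristic, so $P^2-4D$ has full symmetric Galois group.

A transposition of two roots acts on $J[2]$ as a transvection along the difference of the two corresponding Weierstrass points. These differences span $J[2]$ and are permuted transitively. So the only Galois-equivariant endomorphisms of $J[2]$ are $0$ and $1$. As $\End_K(J)/2$ embeds in these, $\End_K(J)=\bbZ$.

Let $C^\circ$ be the complement of the points $0_\pm,\infty_\pm,Q_i$. Solving the equation of $C$ for $h_1$ shows that the coordinate ring of $C^\circ$ is a localization of $\kk[Z^{\pm1},Y^{\pm1},h_2,\dots,h_N]$. Hence
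\begin{equation}\label{eq:pic}
 \Pic(C^\circ)=0,
\end{equation}
and the removed points generate $\Pic(C)$. The divisors of $Z$ and $Y$ are
\[
 0_++0_--\infty_+-\infty_-,\qquad 0_-+\sum_iQ_i-(N+1)(\infty_++\infty_-).
\]
They eliminate $0_\pm$, which gives the last assertion.
\end{proof}

Primes will denote the objects attached to a second value $\al'$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:torelli}
Identify $K'$ with $K$ by any $\kk$-isomorphism, and suppose that $C'$ is then identified with $C$ over $K$. There are $\nu,\kappa\in\kk^*$ such that $Z'=\nu Z$ and either $Y'=\kappa Y$ or $Y'=\kappa D/Y$. In particular,
\begin{equation}\label{eq:PD}
 P'(\nu Z)=\kappa P(Z),\qquad D'(\nu Z)=\kappa^2D(Z).
\end{equation}
\end{lemma}

\subsection{The phase space as a torsor}
Call $\al$ \emph{normalized} if $\Theta\neq1$ or $\theta=1$. By \eqref{eq:shifts}, every $W^+$-orbit contains a normalized value.

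\begin{lemma}\label{lem:torsor}
If $\al$ is normalized, then $\kk(y)$ is the function field of a torsor $\cT$ under $J$ over $K$. The elements $(T_i\mu)^r$, $(\mu T_i)^r$ and $\pi^{2nr}$ fix $\al$. They act on $\cT$ as the translations by
\[
 \infty_--Q_i,\qquad \infty_+-Q_i,\qquad \delta=\sum_{i=1}^n(\infty_++\infty_--2Q_i),
\]
respectively.
\end{lemma}
\begin{proof}
The spectral curve of $\mathcal A$ is $\tC=C\times_{\bbP^1_Z}\bbP^1_z$. It is geometrically integral, and its quotient by $\sigma:z\mapsto qz$ is $C$. It is smooth, except possibly over $z=\infty$ when $\theta=1$.

Letting $Y$ act as $\mathcal A$ turns $\cO_{\bbP^1}^2$ into a sheaf $\cL$ of rank one on $\tC$, as in \cite{BNR}. This sheaf is invertible. Indeed, for $\theta=1$ the leading coefficient of $A$ is generically a nontrivial unipotent matrix, and so is its $r$th power; in that case we discard the other matrices.

The operator $\Phi:v(z)\mapsto A(z)v(qz)$ satisfies $\Phi^r=Y$, so it vanishes only where $Y$ does. The multiplicities are given by $\det A$, since $P(0)$ and $P(E_i)$ are nonzero. Thus $\Phi$ is an isomorphism
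\begin{equation}\label{eq:Phi}
 (\sigma^*\cL)(\Delta)\simeq\cL\otimes\cO_{\bbP^1}(N+1),\qquad \Delta=(0,0)+\sum_{i=1}^n(e_i,0).
\end{equation}
Given $\cL$, this isomorphism is unique up to a scalar, and the scalar is fixed by the eigenvalue $t$ at $0_+$. The matrix of $\Phi$ in a basis of $H^0(\cL)$ is conjugate to $A$. The triangular shapes in \eqref{eq:A} at $z=0,\infty$ fix that basis up to a diagonal matrix. So $A\mapsto\cL$ maps the generic fibre of $(h_1,\dots,h_N)$ birationally onto its image in $\Pic(\tC)$.

In the relevant degree, \eqref{eq:Phi} defines a torsor under the fixed group scheme $\Pic^0(\tC)^\sigma$. As $r$ is invertible in $\kk$, this group is smooth, with tangent space $H^1(\tC,\cO)^\sigma=H^1(C,\cO)$. Pull-back embeds $J$ in it, because $\tC\to C$ is a tame cyclic cover that is totally ramified at $0_+$. So $J$ is its identity component.

Let $\cL_1,\cL_2$ come from two matrices with the same $h_j$. The quotient of their operators $\Phi$ makes $\cL_1\otimes\cL_2^{-1}$ equivariant under $\sigma$. It acts trivially on the fibres at the fixed points, because the leading coefficients of $\Phi$ there depend only on $\al$. They are $t,1,\theta$ at $0_+,\infty_+,\infty_-$, and the one at $0_-$ is determined by $t$ and $\det A$. Hence $\cL_1\otimes\cL_2^{-1}$ descends to $C$. So the image lies in a single $J$-orbit $\cT$, which is Galois stable. Both have dimension $N$, which proves the first assertion.

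Suppose $\Theta\neq1$. The matrix $G=\Lambda M_1$ degenerates only at $z=e_1$, where its image is that of $\mathcal A(e_1)$. At infinity its columns span $\cO^2+\cO\cdot(0,z)^{\mathsf T}$, and $(0,1)^{\mathsf T}$ is the eigenvector belonging to $\infty_-$. By Lemma \ref{lem:lax}, $\pi$ therefore twists $\cL$ by $\infty_--(e_1,0)$, and $T_i$ twists it by $\infty_--(e_i,0)$. The element $\mu$ leaves $\cL$ unchanged. All three rescale $Y$ by $\Theta^{-1}$, and so exchange the labels $\infty_\pm$. Adding up the twists gives the pull-backs of the stated classes.

If $\theta=1$, the same computation applies over finite $z$. In each of the three words the scalar factors of Lemma \ref{lem:lax} multiply to $1$. So the total gauge matrix is an invariant rational section of the quotient of the two line bundles, and it descends to $C$. Its divisor there has degree zero, which fixes the coefficient of the single point at infinity.
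\end{proof}

By Proposition \ref{prop:finite}(2), the class $\delta$ has infinite order.

\begin{lemma}\label{lem:inv}
Let $w\in W^+$ fix $\al$, and suppose that $w_\al$ has infinite order. Then the field of invariants of $w_\al$ is $K$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:lax}, elements of $W^+$ multiply $P$ by constants. So after conjugation we may assume that $\al$ is normalized. For $w$ the constant is $1$, because $P(0)=t^r$. Thus $w_\al$ is a birational self-map of $\cT$ over $K$, hence an automorphism. It induces $\pm1$ on $J$. Having infinite order, it is the translation by a point of infinite order. Since $J$ is simple over $K$, the multiples of that point are Zariski dense.
\end{proof}

In particular, $w_1$ also respects the fields $K$, since it conjugates $\pi^{2nr}$ to its inverse.

\subsection{Maps that respect the integrals}

\begin{proposition}\label{prop:charp}
Let $\varphi$ be a birational map of the $y$-space over $\kk$ with $\varphi^*K'=K$. Then $(\al,\al',\varphi)$ is standard.
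\end{proposition}
\begin{proof}
We may compose $\varphi$ with standard maps, so we assume that $\al$ and $\al'$ are normalized. Then $\varphi$ is an isomorphism $\cT\to\cT'$ over $K=K'$, and it induces an isomorphism $J\to J'$. This respects the principal polarizations, since $\End_K(J)=\bbZ$.

For hyperelliptic curves over any field, every isomorphism of polarized Jacobians comes from a unique isomorphism of the curves \cite{Serre}. So Lemma \ref{lem:torelli} applies. In its first case $\delta$ goes to $\delta'$, and in its second case to $-\delta'$. Composing with $w_1$ reverses this sign. We may therefore assume that $Z'=\nu Z$ and $Y'=\kappa Y$, and that $\varphi$ conjugates $\pi^{2nr}$ to $\pi^{2nr'}$.

\emph{We show that $q'=q$.}
Let $\kk_1$ be the algebraic closure of $\kk(h_2,\dots,h_N)$, and put $K_1=\kk_1(h_1)$, with separable closure $K_1^s$. Then $K_1(C)=\kk_1(Z,Y)$. Let $\mathcal D_q$ be the cyclic algebra of degree $r$ over this field with generators $z,\Phi$ and relations
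\[
 -(-z)^r=Z,\qquad \Phi^r=Y,\qquad \Phi z=qz\Phi.
\]
Take a general point $x\in\cT(K_1^s)$, with line bundle $\cL$. The rational sections of $\cL$ form a $\mathcal D_q$-module $V$ of dimension $r$ over $K_1^s(C)$.

For $\gamma\in\operatorname{Gal}(K_1^s/K_1)$, choose a divisor $\Gamma_\gamma$ on $C$ in the class $\gamma x-x$. Since $\Phi$ is determined by the line bundle, there is a $\gamma$-semilinear bijection $g_\gamma$ of $V$ that commutes with $z,\Phi$ and carries $\cL$ to $\cL(\Gamma_\gamma)$. The scalars $g_\gamma g_{\gamma'}g_{\gamma\gamma'}^{-1}\in K_1^s(C)^*$ form a $2$-cocycle. It represents the Brauer class of $\mathcal D_q$, up to a universal sign. Its divisor is $-(\Gamma_\gamma+\gamma\Gamma_{\gamma'}-\Gamma_{\gamma\gamma'})$.

The same divisors $\Gamma_\gamma$ serve for $\varphi(x)$. So the cocycles of $\mathcal D_q$ and $\mathcal D_{q'}$ differ by a cocycle with values in $(K_1^s)^*$, which is a coboundary by Tsen's theorem. The constants $\nu,\kappa$ do not matter, as $\kk$ is algebraically closed. Hence $[\mathcal D_q]=[\mathcal D_{q'}]$.

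The residue of $[\mathcal D_q]$ along $Z=0$ corresponds to the extension generated by $Y^{1/r}$ \cite{GS}. So the class has order $r$. It follows that $r'=r$ and $q'=q^j$ with $j$ prime to $r$. Replacing $\Phi$ by $\Phi^j$ gives $[\mathcal D_q]=j[\mathcal D_{q^j}]$. Hence $j\equiv1\pmod r$.

\emph{We now reduce to a translation.}
Composing with a scaling, we arrange $\nu=1$ in \eqref{eq:PD}. The leading coefficients give $\{1,\Theta'\}=\{\kappa,\kappa\Theta\}$. Since $\mu$ divides $P'$ by $\Theta'$, we can also arrange $\kappa=1$. After a permutation of the $e_i'$, the entries of $\al'$ and $\al$ differ by $r$th roots of unity, that is, by powers of $q$. The elements \eqref{eq:shifts} and $[q]$ leave $P$ unchanged, and they bring us to $\al'=\al$.

All these maps commute with $\pi^{2nr}$. So $\varphi$ is now an automorphism of $\cT$ over $K$ that commutes with the translation by $\delta$. It is therefore the translation by a point of $J(K)$. By Lemmas \ref{lem:curve} and \ref{lem:torsor}, it is standard.
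\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Return to characteristic zero}
Replacing $T,T'$ by their squares, we assume that they lie in $W^+$. Let $d$ bound the degrees of the $\varphi_l$. Choose a finitely generated subring $R\subset\kk$ in which $(2N+2)!$ and the entries of $\al,\al'$ are units. Enlarge $R$ so that $\varphi_0$ and its inverse are defined over $R$ and reduce to mutually inverse maps modulo every maximal ideal $\mathfrak m$.

In case (i), let $\mathcal M$ be the set of all maximal ideals. In case (ii), let $\mathcal M$ consist of those at which $\al$ is nonresonant. In both cases $\mathcal M$ is dense in $\operatorname{Spec}R$. For (ii), the image of a nonempty open set contains a nonempty open subset of $\operatorname{Spec}\bbZ[\al^{\pm1}]$. We find a nonresonant closed point there by choosing first the characteristic, then $q$, and then the other entries.

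Fix $\mathfrak m\in\mathcal M$ and reduce modulo $\mathfrak m$. The maps $(T'^l)_{\al'}\circ\varphi_0\circ(T^l)_\al^{-1}$, still denoted $\varphi_l$, have degree at most $d$, since specialization cannot raise the degree. They are defined over the finite field $R/\mathfrak m$. So the triples $(\al T^l,\al'T'^l,\varphi_l)$ range over a finite set. Each triple determines the next and the previous one. Hence for some $l>0$,
\[
 \al T^l=\al,\qquad \al'T'^l=\al',\qquad \varphi_0\circ(T^l)_\al=(T'^l)_{\al'}\circ\varphi_0 .
\]
By Proposition \ref{prop:finite}, $(T^l)_\al$ has infinite order, and therefore so does $(T'^l)_{\al'}$. Lemma \ref{lem:inv} gives $\varphi_0^*K'=K$. By Proposition \ref{prop:charp}, equations \eqref{eq:standard} hold modulo $\mathfrak m$ for some $w$ and $\nu$. By Proposition \ref{prop:finite}(1), we may take $w\in W_d$. Necessarily $\nu$ is the reduction of the unit $e_1'/w(e_1)$.

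The set $W_d$ is finite and does not depend on $\mathfrak m$. So a single $w$ serves for a dense set of maximal ideals. For this $w$, equations \eqref{eq:standard} are polynomial conditions that hold on a dense subset of $\operatorname{Spec}R$. As $R$ is a domain, they hold over $R$. This proves Theorem \ref{thm:main}. \qed

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
The change of variables \eqref{eq:norm} is linear in the $F_j$, so it does not affect degrees. Take $T=T'=\pi^{-n}$. By Theorem \ref{thm:main}, the only candidates are $\varphi_l=\nu\,(T^{-l}wT^l)_{\al T^l}$.

If $w\in W^+$, then $T^{-l}wT^l$ depends only on the parity of $l$, so the degrees are bounded. If $w\notin W^+$, then $T^{-2l}wT^{2l}=wT^{4l}$, and the degrees are unbounded by Step 1 of the proof of Proposition \ref{prop:finite}. So the systems are equivalent exactly when $\al'$ lies in the orbit of $\al$ under $W^+$ and the scalings. By Lemma \ref{lem:gen} and the observation after \eqref{eq:shifts}, this orbit is the one stated.
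\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
Call $g\in G$ standard if it acts as asserted. Let $G_0$ be a normal abelian subgroup of finite index. Let $\hat T\in G_0$ be a positive power of the extended time evolution.

Suppose that $g\in G$ and that $\hat T'=g^{-1}\hat Tg$ is standard. Let $\varphi_0$ be the birational map $g(y)$ over $\mathcal K$. Let $\varphi_l$ be obtained by applying $\hat T^l$ to its coefficients; all these maps have the same degree. The identity $\hat T^lg=g\hat T'^l$, applied to $y$, is \eqref{eq:BT} up to scalings, with $\al'=g(\al)$. Scalings can be absorbed into the $\varphi_l$. So $g$ is standard, by Theorem \ref{thm:main} with $\kk=\mathcal K$.

For $g\in G_0$ we have $\hat T'=\hat T$, so all elements of $G_0$ are standard. For arbitrary $g$ we have $\hat T'\in G_0$, so $g$ is standard too.
\end{proof}

\section{Concluding remarks}\label{sec:concl}
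For $N\geq2$, the group of Theorem \ref{thm:N} accounts for all birational B\"acklund transformations of \eqref{eq:sys}, and no parameter value admits additional ones.

Two limits of the result should be noted. First, for flows inside $W^0$ we treated only generic parameters, because such a flow can have finite order at a resonant reduction. Second, we did not consider multivalued algebraic transformations. It would also be natural to study the $(n,L)$-pairs of \cite[Appendix B]{N2} with $L>1$; this would require a new version of Proposition \ref{prop:finite}.

\appendix
\section{Proof of Lemma \ref{lem:torelli}}\label{app}
We keep the setting of \S\ref{sec:charp} and put $S=\kk(Z,Y)$, so that $K(C)=S(h_2,\dots,h_N)$. The hyperelliptic involution $Y\mapsto\overline Y=D/Y$ preserves $S$. We have
\begin{equation}\label{eq:KS}
 K\cap S=\kk.
\end{equation}
Indeed, the $S$-automorphism $h_2\mapsto h_2+1$ sends $h_1$ to $h_1-Z$. An element of $K$ fixed by it is independent of $h_1$, and $\kk(h_2,\dots,h_N)\cap S=\kk$.

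\begin{lemma}\label{lem:points}
Let $x=(Z_0,Y_0)\in C(K)$ with $Z_0\notin\bbP^1(\kk)$. Then $N=2$, and there are $h^*\in\kk^2$ and $f\in\kk(Z)$ such that
\[
 Z_0=-\frac{h_1-h_1^*}{h_2-h_2^*},\qquad Y_0=f(Z_0),\qquad f+D/f=P|_{h=h^*}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:pic}, some function $g$ has divisor $x$ on $C^\circ$. Consider the Milnor symbol $\{g,Z,Y\}$. Its residues vanish outside the rational points $x,Q_i,0_\pm,\infty_\pm$. By Suslin's reciprocity law \cite[\S7.4]{GS}, they sum to zero in $K_2(K)$.

At $Q_i$, $0_+$, $0_-$ and $\infty_\pm$, the functions $Z$, $Y$, $Y/Z$ and $Y/Z^{N+1}$, respectively, take values in $\kk^*$. Since $\{Z,Z\}=\{Z,-1\}$, the residues at these points lie in the subgroup generated by $\{K^*,\kk^*\}$. Hence so does the residue $\pm\{Z_0,Y_0\}$ at $x$.

Suppose that $Z_0,Y_0$ were algebraically independent over $\kk$. Then $K$ would have a real valuation $v$, trivial on $\kk$, with $v(Z_0)=1$ and $v(Y_0)=\sqrt2$. The homomorphism $\{f_1,f_2\}\mapsto v(f_1)\wedge v(f_2)\in\bigwedge^2_\bbQ\mathbb R$ kills $\{K^*,\kk^*\}$ but not $\{Z_0,Y_0\}$, a contradiction. So $K_0=\kk(Z_0,Y_0)$ is the function field of a curve over $\kk$.

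The equation of $C$ gives
\[
 h_1=H_0-h_2Z_0-\dots-h_NZ_0^{N-1},\qquad H_0\in K_0 .
\]
Thus $K=K_0(h_2,\dots,h_N)$, with $h_2,\dots,h_N$ independent over $K_0$. Over $\kk(h_2,\dots,h_N)$ the function $h_1$ generates this field, so it has degree one on the curve. Its polar divisor is the least upper bound of those of $H_0$ and $Z_0^{N-1}$. Hence $N=2$, $K_0=\kk(Z_0)$ and $H_0=h_1^*+h_2^*Z_0$ for some $h^*\in\kk^2$. The assertions follow.
\end{proof}

\begin{lemma}\label{lem:units}
A function on $C$ whose zeros and poles lie over $\bbP^1(\kk)$ belongs to $K^*\,\kk(Z)^*\,Y^\bbZ$. A function whose zeros and poles are $K$-rational belongs to $K^*S^*$.
\end{lemma}
\begin{proof}
The functions of the first kind are the units of the ring obtained from
\[
 \kk(Z)[h_1,\dots,h_N,Y]/(Y^2-PY+D)=\kk(Z)[Y^{\pm1},h_2,\dots,h_N]
\]
by inverting all nonzero polynomials in the $h_j$. Suppose that $Y^2-PY+D$ factors at some value of $h$ in an extension of $\kk$. Then one root is a polynomial divisor of $D$ with constant term $t^r$, which leaves finitely many values of $h$. Since $N\geq2$, irreducible polynomials in the $h_j$ therefore stay prime in the displayed ring. This gives the first assertion.

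For a point $x$ as in Lemma \ref{lem:points}, the function $Y-f\in S$ has norm $f\cdot(P|_{h=h^*}-P)$. So its divisor is $x$ plus points over $\bbP^1(\kk)$. Dividing by such functions reduces the second assertion to the first.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:torelli}]
The hyperelliptic involution is unique, so $Z'$ is a M\"obius function of $Z$ over $K$. All points over $Z'=0,\infty,E_i'$ are $K$-rational.

\emph{Step 1: $\kk(Z')=\kk(Z)$.}
For $N\geq3$, Lemma \ref{lem:points} shows that the three values $0,\infty,E_1'$ of $Z'$ correspond to constant values of $Z$. This suffices.

Let $N=2$, and put $H=h_1+h_2Z\in S$. By Lemma \ref{lem:points}, there are $\kk$-linear combinations $\ell_0,\dots,\ell_5,\ell_\infty$ of $1,Z,H$ and elements $\lambda_i\in K^*$ such that
\[
 Z'=\lambda_0\ell_0/\ell_\infty,\qquad Z'-E_i'=\lambda_i\ell_i/\ell_\infty\quad(1\leq i\leq5).
\]
By Lemma \ref{lem:units}, $Y'\in\lambda S$ for some $\lambda\in K^*$. From $Y'\overline{Y'}=D'(Z')$ and \eqref{eq:KS} we get $\lambda_0\lambda_1\cdots\lambda_5\in\kk^*\lambda^2$.

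Suppose that $\lambda_0\notin\kk$. The relation $\lambda_0\ell_0-\lambda_i\ell_i-E_i'\ell_\infty=0$ is, up to a factor, the only $K$-linear relation among these three functions. So they are linearly independent over $\kk$. The relation is then the equation of the generic line $H=h_1+h_2Z$ of the $(Z,H)$-plane, and $K$ is the function field of the dual plane. Consider the divisor of the dual plane formed by the lines through $\ell_0=\ell_\infty=0$. Along it, $\lambda_0$ is a unit and each of $\lambda_1,\dots,\lambda_5$ has a simple zero. Their product has order $5$, so it is not a square. This is a contradiction.

Hence $\lambda_0\in\kk$ and $Z'\in S$. Then $\lambda^2\in K\cap S$, so $Y'\in S$. By symmetry, $\kk(Z',Y')=S$.

The field $S$ is a double cover of the $(Z,H)$-plane. Its branch curve is obtained by homogenizing
\[
 \big(t^r+ZH+(1+\Theta)Z^3\big)^2-4D(Z)
\]
to degree six. This polynomial has degree five or six, and it is irreducible because $D$ is not a square and $t\neq0$. So the branch sextic is reduced.

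The functions $Z$ and $Z'$ are linear projections from points $O$ and $O'$, and $S$ is a rational function field over both $\kk(Z)$ and $\kk(Z')$. As the characteristic exceeds six, a generic line through either point meets the sextic transversally away from that point. The double cover of the line is rational, so there are at most two such intersections. Thus $O$ and $O'$ have multiplicity at least four. If $O\neq O'$, B\'ezout's theorem, applied twice, makes the line $OO'$ a double component. So $O=O'$, which completes Step 1.

\emph{Step 2.}
Now Lemma \ref{lem:units} gives $Y'=\lambda f(Z)Y^j$ with $\lambda\in K^*$ and $f\in\kk(Z)$. Taking norms shows that $\lambda\in\kk$. By symmetry $\kk(Z,Y')=\kk(Z,Y)$, so $j=\pm1$. After changing $f$, we have $Y'=fY$ or $Y'=f\overline Y$. In either case
\[
 P'(Z')=fP(Z),\qquad D'(Z')=f^2D(Z).
\]
Thus $P^2/D$ and $P'^2/D'$ are the same function on the line.

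Among the points of $\bbP^1(\kk)$, only at $Z=\infty$ does this function take a value in $\kk$. Only at $Z=0$ does it have a pole whose leading coefficient, in a local parameter from $\kk(Z)$, lies in $\kk$. The same descriptions hold for $Z'$, so $Z'=\nu Z$ with $\nu\in\kk^*$. Comparing poles shows that $D'(\nu Z)$ is a constant multiple of $D(Z)$. Hence $f$ is a constant $\kappa$.
\end{proof}

\end{document}
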